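\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\diver}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\pat}{\partial_t}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bmo}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\tU}{\tilde{\mathbf U}}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tP}{\tilde P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
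\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_0^\tau\!\!\int_\Omega}

\title{Low Mach number limit of weak solutions\\ with large temperature variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the non-Boussinesq low Mach number model, in which the temperature and the density vary by amounts of order one, from global weak solutions of the Navier--Stokes--Fourier system. The fluid fills a bounded domain with no-slip, thermally insulated walls. Every finite energy weak solution with well-prepared data converges, with a rate, for as long as the target solution is smooth. The preparation is measured in the energy norm only, so the data may be discontinuous and contain vacuum. We also treat measure-valued solutions of the complete Euler system that satisfy one additional convex entropy inequality. For them we obtain the Euler--Boussinesq or the inhomogeneous incompressible Euler system whenever the temperature variations are large compared with the Mach number.
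\end{abstract}

\section{Introduction}

The motion of a compressible, heat conducting fluid in a smooth bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$, is described by the Navier--Stokes--Fourier system
\begin{equation}\label{nsf}
\begin{split}
\pat\vr+\diver(\vr\bu)&=0,\\
\pat(\vr\bu)+\diver(\vr\bu\otimes\bu)+\frac1{\ep^2}\nabla p&=\diver\bS(\theta,\nabla\bu)+\frac1\delta\vr\nabla F,\\
\pat(\vr s)+\diver(\vr s\bu)-\diver\big(\kappa(\theta)\nabla\log\theta\big)&\ge\frac{\ep^2}\theta\bS(\theta,\nabla\bu):\nabla\bu+\kappa(\theta)|\nabla\log\theta|^2,\\
\frac{\mathrm d}{\mathrm dt}\iO\Big(\frac12\vr|\bu|^2+\frac1{\ep^2}\vr e\Big)\dx&\le\frac1\delta\iO\vr\bu\cdot\nabla F\dx .
\end{split}
\end{equation}
Here $\vr$ is the density, $\theta$ the temperature and $\bu$ the velocity. The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\theta)$, the potential $F\in C^\infty(\overline\Omega)$ is given, and
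\[
\bS(\theta,\bX)=\mu(\theta)\,\mathbb D\bX+\eta(\theta)(\operatorname{tr}\bX)\,\mathbb I,\qquad
\mathbb D\bX=\bX+\bX^T-\tfrac2d(\operatorname{tr}\bX)\,\mathbb I .
\]
The Mach number is $\ep$ and the Froude number is $\sqrt\delta$. For a viscous fluid we take $\delta=1$ and impose
\begin{equation}\label{bc}
\bu|_{\partial\Omega}=0,\qquad\nabla\theta\cdot\bn|_{\partial\Omega}=0 .
\end{equation}
The choice $\mu=\eta=\kappa=0$, $\bu\cdot\bn|_{\partial\Omega}=0$ gives the complete Euler system, for which we let $\delta$ vary.

For general data, only weak solutions of \eqref{nsf} are known to exist globally in time. Their behaviour as $\ep\to0$ is the subject of the monograph of Feireisl and Novotn\'y \cite{FN} and of many later papers, for instance \cite{BFO,FN14}. For inviscid fluids, a parallel theory of measure-valued solutions was started in \cite{FKM}. B\v rezina and M\'acha \cite{BM} used it to derive the Euler--Boussinesq system from the complete Euler system when $\delta=\ep$. In the results that involve a temperature, it stays within $O(\ep)$ of a static state. This is a severe restriction. In combustion and in strongly heated convection the Mach number is tiny, while the temperature varies by a factor of order one.

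As far as we know, large temperature variations have been treated in several space dimensions only for strong solutions. For the Euler system we refer to Schochet \cite{Sch} and M\'etivier and Schochet \cite{MS}. With heat conduction, the problem was solved by Alazard \cite{Al} in the whole space, and domains with slip conditions were considered by Ju and Ou \cite{JO} and Sun \cite{Sun}. The papers \cite{Al,MS,Sun} allow ill-prepared data. Recently Gu, Jiang, Ju and Ou \cite{GJJO} treated the conditions \eqref{bc} for a perfect gas with well-prepared data, on a short time interval and with the heat conductivity bounded in terms of the viscosity. All these results need uniform bounds on several derivatives of the data.

The obstacle for weak solutions can be seen in one term. The relative energy $\cE$ between a weak solution and a smooth state with velocity $\bU$, temperature $\Theta$ and entropy $\tilde s$ satisfies an inequality containing
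\begin{equation}\label{bad}
\frac1{\ep^2}\iO\vr(s-\tilde s)(\bU-\bu)\cdot\nabla\Theta\dx .
\end{equation}
This integral has the size $\ep^{-1}\|\nabla\Theta\|_\infty\,\cE$. If $\nabla\Theta$ is of order one, Gronwall's lemma produces a factor $\exp(ct/\ep)$, and not even a uniform bound on the kinetic energy follows. In this paper we remove this obstacle for well-prepared data.

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$. The notation $A\lesssim B$ means $A\le CB$. The positive constants $c$, $C$ never depend on $\ep$, on $\delta$, or on the solution of \eqref{nsf}.

\subsection{Constitutive relations}

In the viscous case we adopt the hypotheses of the existence theory \cite{FN,FN12}. With $Y=\vr\theta^{-3/2}$ and $a>0$,
\begin{equation}\label{eos}
p=\theta^{5/2}\mathcal P(Y)+\frac a3\theta^4,\qquad
\vr e=\frac32\theta^{5/2}\mathcal P(Y)+a\theta^4,\qquad
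\vr s=\vr\mathcal S(Y)+\frac{4a}3\theta^3 .
\end{equation}
Here $\mathcal P\in C^1[0,\infty)\cap C^\infty(0,\infty)$, $\mathcal P(0)=0$, $\mathcal P'>0$, and
\begin{equation}\label{eos2}
0<\frac{\frac53\mathcal P-Y\mathcal P'}Y\le C,\quad
\lim_{Y\to\infty}\frac{\mathcal P}{Y^{5/3}}>0,\quad
\mathcal S'=-\frac32\,\frac{\frac53\mathcal P-Y\mathcal P'}{Y^2},\quad
\lim_{Y\to\infty}\mathcal S=0 .
\end{equation}
The transport coefficients are smooth on $[0,\infty)$ and satisfy
\begin{equation}\label{transport}
1+\theta\lesssim\mu\lesssim1+\theta,\quad|\mu'|\lesssim1,\quad0\le\eta\lesssim1+\theta,\quad1+\theta^3\lesssim\kappa\lesssim1+\theta^3 .
\end{equation}
Relations \eqref{eos}, \eqref{eos2} imply the Gibbs law $\theta\,\mathrm ds=\mathrm de+p\,\mathrm d(1/\vr)$, the stability conditions $\partial_\vr p>0$, $\partial_\theta e>0$, and the bounds
\begin{equation}\label{growth}
\vr^{5/3}+\theta^4+p\lesssim\vr e,\qquad
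0\le\vr s\lesssim\theta^3+\vr\,(1+|\log\vr|+\log^+\theta)\lesssim1+\vr^{5/4}+\theta^3,
\end{equation}
see \cite[Sections 2 and 4]{FN12}.

Since $\partial_\vr p>0$, the map $(\vr,\theta)\mapsto(p,\theta)$ is a diffeomorphism of $(0,\infty)^2$ onto an open set $\mathcal O$. We regard the specific volume $V=1/\vr$ and the Gibbs energy $G=e+pV-\theta s$ as functions on $\mathcal O$. Then
\begin{equation}\label{gibbs}
\mathrm dG=V\,\mathrm dp-s\,\mathrm d\theta,\qquad
\mathrm ds=\frac{c_p}\theta\,\mathrm d\theta-V_\theta\,\mathrm dp,
\end{equation}
where $c_p>0$ is the specific heat at constant pressure. We also set
\[
\beta=\frac{V_\theta}{c_p},\qquad\alpha=-\frac{V_p+\theta\beta V_\theta}V .
\]
The adiabatic compressibility $\alpha$ is positive by the stability conditions.

\subsection{Large temperature variations and the target systems}

Let $\delta=1$ and insert $p=P+\ep^2\Pi+\dots$ and $(\vr,\bu,\theta)=(r,\bU,\Theta)+\dots$ into \eqref{nsf}. Then $P=P(t)$ does not depend on $x$, and we formally obtain the low Mach number model
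\begin{equation}\label{lm}
\begin{split}
p(r,\Theta)=P(t),\qquad\pat r+\diver(r\bU)&=0,\\
r(\pat\bU+\bU\cdot\nabla\bU)+\nabla\Pi&=\diver\bS(\Theta,\nabla\bU)+r\nabla F,\\
r\Theta\,(\pat+\bU\cdot\nabla)\,s(r,\Theta)&=\diver(\kappa(\Theta)\nabla\Theta),
\end{split}
\end{equation}
where $\bU$ and $\Theta$ satisfy \eqref{bc}. See Majda and Sethian \cite{MaSe} for its role in combustion, and \cite{DL,Em} for the local well-posedness of systems of this type without boundary. As usual in the relative energy method, we take a smooth solution of the target system as given.

We shall need another form of \eqref{lm}. Given a number $P$ and a function $\Theta(x)$ such that $(P,\Theta)$ ranges in $\mathcal O$, define
\begin{equation}\label{Qbgh}
Q=\diver(\kappa(\Theta)\nabla\Theta),\qquad
b=\frac{\iO\beta Q\dx}{\iO\alpha\dx},\qquad
g=\beta Q-\alpha b,\qquad
h=\frac V{c_p}Q+\Theta\beta b,
\end{equation}
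with all coefficients evaluated at $(P,\Theta)$. For every such pair,
\begin{equation}\label{alg}
c_ph-\Theta V_\theta b=VQ,\qquad V_\theta h+V_pb=Vg,\qquad\iO g\dx=0 .
\end{equation}
By \eqref{gibbs}, the last equation in \eqref{lm} says that $\pat\Theta+\bU\cdot\nabla\Theta=VQ/c_p+\Theta\beta P'$. The continuity equation then gives $\diver\bU=\beta Q-\alpha P'$. Since $\diver\bU$ has zero mean, solutions of \eqref{lm} satisfy
\begin{equation}\label{lm2}
P'=b,\qquad\pat\Theta+\bU\cdot\nabla\Theta=h,\qquad\diver\bU=g .
\end{equation}

In the inviscid case we let the density be close to $1+\delta R$, where $\ep\ll\delta\to\delta_0\in[0,1]$. The expected limit is
\begin{equation}\label{eb}
\begin{gathered}
(1+\delta_0R)(\pat\bU+\bU\cdot\nabla\bU)+\nabla\pi=R\nabla F,\\
\pat R+\bU\cdot\nabla R=0,\qquad\diver\bU=0,\qquad\bU\cdot\bn|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
This is the Euler--Boussinesq system if $\delta_0=0$ and the inhomogeneous incompressible Euler system if $\delta_0>0$.

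\subsection{Weak solutions to the Navier--Stokes--Fourier system}

\begin{Definition}\label{weak}
A triple $(\vr,\bu,\theta)$ with $\vr\ge0$ and $\theta>0$ a.e.\ is a \emph{weak solution} of \eqref{nsf}, \eqref{bc} with $\delta=1$ if
\[
\vr|\bu|^2,\ \vr e\in L^\infty(0,T;L^1(\Omega)),\quad\bu\in L^2(0,T;W^{1,2}_0(\Omega)),\quad\theta,\ \log\theta\in L^2(0,T;W^{1,2}(\Omega)),
\]
and the following relations hold for a.a.\ $\tau\in(0,T)$, with all terms integrable:
\begin{align}
\Big[\iO\vr\varphi\dx\Big]_0^\tau&=\iQ\vr(\pat\varphi+\bu\cdot\nabla\varphi)\dx\dt,\label{w1}\\
\Big[\iO\vr\bu\cdot\bphi\dx\Big]_0^\tau&=\iQ\Big(\vr\bu\cdot(\pat\bphi+\bu\cdot\nabla\bphi)+\frac p{\ep^2}\diver\bphi\notag\\
&\hspace{3.6cm}-\bS:\nabla\bphi+\vr\nabla F\cdot\bphi\Big)\dx\dt,\label{w2}\\
\Big[\iO\vr s\psi\dx\Big]_0^\tau&\ge\iQ\Big(\vr s(\pat\psi+\bu\cdot\nabla\psi)-\kappa\nabla\log\theta\cdot\nabla\psi\notag\\
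&\hspace{2.6cm}+\psi\Big(\frac{\ep^2}\theta\bS:\nabla\bu+\kappa|\nabla\log\theta|^2\Big)\Big)\dx\dt,\label{w3}\\
\Big[\iO\Big(\frac12\vr|\bu|^2+\frac{\vr e}{\ep^2}\Big)\dx\Big]_0^\tau&\le\iQ\vr\bu\cdot\nabla F\dx\dt .\label{w4}
\end{align}
The test functions belong to $C^1([0,T]\times\overline\Omega)$, with $\bphi|_{\partial\Omega}=0$ and $\psi\ge0$. The values at $t=0$ are computed from the data $(\vr_0,\bu_0,\theta_0)$.
\end{Definition}

Let $d=3$. Under \eqref{eos}--\eqref{transport}, weak solutions exist for every $T$ and for all data with $\vr_0\ge0$, $\theta_0>0$, positive mass and finite energy; see \cite[Chapter 3]{FN}.

\subsection{Measure-valued solutions to the Euler system}

For the Euler system we consider a perfect gas,
\[
p=\vr\theta,\qquad e=c_v\theta,\qquad s=c_p\log\frac{p^{1/\gamma}}\vr,\qquad c_p=c_v+1,\qquad\gamma=\frac{c_p}{c_v},
\]
and use the renormalized dissipative measure-valued (rDMV) solutions of \cite{BF,BM}.

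\begin{Definition}\label{dmv}
An \emph{rDMV solution} is a measurable family of probability measures on the set $\{(\vr,\bmo,p):\vr\ge0,\ p\ge0\}$, parametrized by $(t,x)$, whose averages $\langle\cdot\rangle$ satisfy, for a.a.\ $\tau$ and with all terms integrable,
\begin{align}
\Big[\iO\langle\vr\rangle\varphi\dx\Big]_0^\tau&=\iQ\langle\vr\pat\varphi+\bmo\cdot\nabla\varphi\rangle\dx\dt,\label{m1}\\
\Big[\iO\langle\bmo\rangle\cdot\bphi\dx\Big]_0^\tau&=\iQ\Big\langle\bmo\cdot\pat\bphi+\frac{\bmo\otimes\bmo}\vr:\nabla\bphi+\frac p{\ep^2}\diver\bphi\Big\rangle\dx\dt\notag\\
&\quad+\frac1\delta\iQ\langle\vr\rangle\nabla F\cdot\bphi\dx\dt+\int_{[0,\tau]\times\overline\Omega}\nabla\bphi:\mathrm d\mu_C,\label{m2}\\
\Big[\iO\langle\vr\chi(s)\rangle\psi\dx\Big]_0^\tau&\ge\iQ\langle\chi(s)(\vr\pat\psi+\bmo\cdot\nabla\psi)\rangle\dx\dt,\label{m3}\\
\Big[\iO\Big\langle\frac{|\bmo|^2}{2\vr}+\frac{c_vp}{\ep^2}\Big\rangle\dx\Big]_0^\tau&=\frac1\delta\iQ\langle\bmo\rangle\cdot\nabla F\dx\dt-\mathcal D(\tau).\label{m4}
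\end{align}
The test functions are smooth, with $\bphi\cdot\bn|_{\partial\Omega}=0$ and $\psi\ge0$, and $\chi$ is any nondecreasing concave function bounded from above. The defect $\mathcal D\ge0$ and the matrix-valued measure $\mu_C$ satisfy
\begin{equation}\label{m5}
|\mu_C|([0,\tau]\times\overline\Omega)\lesssim\int_0^\tau\mathcal D\dt .
\end{equation}
At $\vr=0$ we set $\vr\chi(s)=0$, and $|\bmo|^2/\vr$ equals $0$ if $\bmo=0$ and $\infty$ otherwise.
\end{Definition}

We require in addition that
\begin{equation}\label{harten}
\Big[\iO\langle p^{1/\gamma}\rangle\dx\Big]_0^\tau\ge0\quad\text{for a.a. }\tau .
\end{equation}
The pressure is a concave function of the density, the momentum and the total energy. Hence $-p^{1/\gamma}=-\vr\exp(s/c_p)$ is a convex entropy of the Euler system; it is the borderline member of the family described in \cite{HLLM}. Thus \eqref{harten} holds for every weak solution that satisfies all convex entropy inequalities. It is not among the inequalities \eqref{m3}.

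\subsection{Initial data}

For $(\tP,\tth)\in\mathcal O$ put
\[
H(\vr,\theta\,|\,\tP,\tth)=\vr e-\tth\vr s-\vr G(\tP,\tth)+\tP .
\]
This nonnegative function is the thermodynamic part of the relative energy of \cite{FN12}. In the viscous case the distance of the data from those of a solution of \eqref{lm} is
\[
\cE_0=\iO\Big(\frac12\vr_0|\bu_0-\bU(0)|^2+\frac1{\ep^2}H\big(\vr_0,\theta_0\,|\,P(0),\Theta(0)\big)\Big)\dx .
\]
If $(\vr_0,\theta_0)$ ranges in a fixed compact subset of $(0,\infty)^2$, then $\cE_0$ is comparable to
\[
\|\bu_0-\bU(0)\|_2^2+\ep^{-2}\|\vr_0-r(0)\|_2^2+\ep^{-2}\|\theta_0-\Theta(0)\|_2^2 .
\]
The classical preparation in the sense of Klainerman and Majda \cite{KM} perturbs the velocity by $O(\ep)$ and the thermodynamic variables by $O(\ep^2)$, which gives $\cE_0\lesssim\ep^2$. We only need $\cE_0$ to be small compared with
\[
\nu_\ep=\ep\quad\text{if }d=3,\qquad\nu_\ep=\frac1{|\log\ep|}\quad\text{if }d=2 .
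\]

In the inviscid case the initial measure is the Dirac mass at $(\vr_0,\vr_0\bu_0,p_0)$. Its distance from the data of a solution of \eqref{eb} is measured by
\[
\mathcal I_0=\|\bu_0-\bU(0)\|_2^2+\Big\|\frac{p_0-1}\ep\Big\|_2^2+\Big\|\frac{\vr_0-1}\delta-R(0)\Big\|_2^2 .
\]

\section{Main results}

Our principal result concerns the Navier--Stokes--Fourier system.

\begin{Theorem}\label{T1}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain and let \eqref{eos}--\eqref{transport} hold. Let $(r,\bU,\Theta,P,\Pi)$ be a smooth solution of \eqref{lm}, \eqref{bc} on $[0,T]\times\overline\Omega$ with $r,\Theta>0$.

Then there are $\ep_0,c_0,C>0$ with the following property. If $0<\ep\le\ep_0$ and
\begin{equation}\label{small}
\cE_0\le c_0\nu_\ep,
\end{equation}
then every weak solution $(\vr,\bu,\theta)$ in the sense of Definition \ref{weak} satisfies
\begin{multline}\label{main}
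\esssup_{t\in(0,T)}\Big(\iO\vr|\bu-\bU|^2\dx+\|\vr-r\|_{5/3}^2+\|\theta-\Theta\|_2^2+\frac1{\ep^2}\Big\|p-\frac1{|\Omega|}\iO p\dx\Big\|_1^2\Big)\\
+\int_0^T\big(\|\bu-\bU\|_{1,2}^2+\|\theta-\Theta\|_{1,2}^2\big)\dt\le C(\cE_0+\ep^2).
\end{multline}
\end{Theorem}

No smallness of $\nabla\Theta$, $\bU$ or $T$ is assumed, nor any relation between viscosity and heat conductivity. The data need no derivatives and no compatibility conditions. They may be unbounded and may contain small vacuum regions. For classically prepared data the rate of convergence is $O(\ep)$.

Condition \eqref{small} has a simple meaning. In the variables $x/\ep$, $t/\ep^2$, $\ep\bu$, the system \eqref{nsf} has Mach number one and the initial relative energy is $\ep^{2-d}\cE_0$. We ask that this number be small, with a logarithmic loss when $d=2$.

For the Euler system no rate is required of the data.

\begin{Theorem}\label{T2}
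Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain. Let $\delta=\delta(\ep)\in[\ep,1]$ satisfy $\delta\to\delta_0$ and $\ep/\delta\to0$ as $\ep\to0$. Let $(R,\bU,\pi)$ be a smooth solution of \eqref{eb} on $[0,T]\times\overline\Omega$ with $1+\delta_0R>0$. Consider a family of rDMV solutions satisfying \eqref{harten}, with the constant in \eqref{m5} independent of $\ep$. Assume that $(\vr_0,p_0)$ ranges in a fixed compact subset of $(0,\infty)^2$ and that $\mathcal I_0\to0$.

Then, for $\ep$ small and a.a.\ $t\in(0,T)$,
\begin{multline*}
\iO\Big\langle\frac{|\bmo-\vr\bU|^2}\vr\Big\rangle\dx+\Big(\iO\Big\langle\Big|\frac{p-1}\ep\Big|+\Big|\frac{\vr-1}\delta-R\Big|\Big\rangle\dx\Big)^2+\mathcal D(t)\\
\lesssim\mathcal I_0+\Big(\frac\ep\delta\Big)^2+(\delta-\delta_0)^2 .
\end{multline*}
\end{Theorem}

This covers the range $\ep\ll\delta\le1$. The endpoint $\delta=\ep$, where the limit temperature equation acquires an adiabatic term, is the case of \cite{BM}. Neither of our theorems covers ill-prepared data. We do not know whether \eqref{small} can be weakened to $\cE_0\to0$, or whether \eqref{harten} can be dropped.

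To prove Theorem \ref{T1} we compare the weak solution with a state that depends on that solution. The comparison temperature solves the heat equation of the target system, but it is transported by the weak velocity $\bu$. This eliminates \eqref{bad}. We truncate this equation at the frequency $1/\ep$. The truncation error then has exactly the size that the relative energy can absorb, and \eqref{small} keeps the comparison state regular.

Adapting the reference state to the weak solution is akin to the use of shifts in the stability theory of shocks \cite{LV}. Correcting the velocity by the thermal expansion is familiar from the theory of strong solutions \cite{Al}. The relative energy inequality is that of \cite{FN12}. Sections \ref{S3}--\ref{S5} prove Theorem \ref{T1}, and Section \ref{S6} proves Theorem \ref{T2}.

\section{Relative energy functional and inequality}\label{S3}

Let $\tP(t)$, $\tth(t,x)$ and $\tU(t,x)$ be smooth, with $(\tP,\tth)\in\mathcal O$ and with $\tU$, $\tth$ satisfying \eqref{bc}. A tilde over a thermodynamic function, or over one of $Q,b,g,h$, denotes its value at $(\tP,\tth)$. A bar denotes its value at $(P,\Theta)$. The symbols $p$, $e$, $s$ without a mark refer to the weak solution. We put
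\[
\tilde\vr=1/\tilde V,\qquad\bv=\bu-\tU,\qquad L=\log(\theta/\tth),\qquad H=H(\vr,\theta\,|\,\tP,\tth),
\]
\[
\cE(t)=\iO\Big(\frac12\vr|\bv|^2+\frac1{\ep^2}H\Big)\dx .
\]
Add to \eqref{w4} the identity \eqref{w1} with $\varphi=\frac12|\tU|^2-\ep^{-2}\tilde G$. Subtract \eqref{w2} with $\bphi=\tU$ and \eqref{w3} with $\psi=\ep^{-2}\tth$. Using \eqref{gibbs} and $\iO\diver\tU\dx=0$, we obtain
\begin{equation}\label{rei}
\cE(\tau)\le\Psi(\tau)\quad\text{for a.a. }\tau,
\end{equation}
where
\begin{equation}\label{Psi}
\begin{split}
\Psi(\tau)={}&\cE(0)+\iQ\Big(\vr\bv\cdot(\nabla F-\pat\tU-\bu\cdot\nabla\tU)+\bS(\theta,\nabla\bu):\Big(\nabla\tU-\frac\tth\theta\nabla\bu\Big)\Big)\dx\dt\\
&-\frac1{\ep^2}\iQ\kappa(\theta)\big(\tth|\nabla L|^2+\nabla\tth\cdot\nabla L\big)\dx\dt\\
&+\frac1{\ep^2}\iQ\Big((1-\vr\tilde V)\tP'-\vr(s-\tilde s)(\pat\tth+\bu\cdot\nabla\tth)-(p-\tP)\diver\tU\Big)\dx\dt .
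\end{split}
\end{equation}
Unlike $\cE$, the function $\Psi$ is continuous. It is nonnegative by \eqref{rei}.

Our test functions will differ from smooth ones by finite sums of smooth functions of $x$ with coefficients in $W^{1,2}(0,\tau)$. Inequality \eqref{rei} extends to them by approximation of the coefficients, because $\vr$, $\vr\bu$ and $\vr s$ belong to $L^\infty(0,T;L^1(\Omega))$.

\section{Preliminary calculations}\label{S4}

\subsection{Essential and residual parts}

Fix a compact neighbourhood $\mathcal K\subset\mathcal O$ of the range of $(P,\Theta)$. Fix also a compact rectangle $\mathcal U\subset(0,\infty)^2$ whose interior contains $(\tilde\vr,\tth)$ for all $(\tP,\tth)\in\mathcal K$. A point is called \emph{essential} if $(\vr,\theta)\in\mathcal U$ there, and \emph{residual} otherwise. By \cite[Section 4.1]{FN12} and \eqref{growth}, for $(\tP,\tth)\in\mathcal K$ we have
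\begin{equation}\label{coer}
H\gtrsim\begin{cases}|\vr-\tilde\vr|^2+|\theta-\tth|^2&\text{on the essential set},\\
1+\vr^{5/3}+\theta^4+p+\vr s&\text{on the residual set}.\end{cases}
\end{equation}
We use the norm
\[
\|\varphi\|_{(\ep)}=\|\varphi\|_2+\ep\|\nabla\varphi\|_2 .
\]

\begin{Lemma}\label{L1}
Suppose that at some time $(\tP,\tth)$ ranges in $\mathcal K$ and $\cE\le\nu_\ep\le1$. Then, for all $\varphi\in W^{1,2}(\Omega)$,
\begin{align}
\iO\big(|\vr-\tilde\vr|+|\vr(s-\tilde s)|\big)|\varphi|\dx&\lesssim\ep\,\cE^{1/2}\|\varphi\|_{(\ep)},\label{pair}\\
\iO\vr\varphi^2\dx&\lesssim\|\varphi\|_{(\ep)}^2 .\label{weight}
\end{align}
\end{Lemma}

\begin{proof}
We have $\|H\|_1\le\ep^2\cE\le\ep^d$. The Gagliardo--Nirenberg inequality gives
\[
\ep^{d/4}\|\varphi\|_4+\ep^{d/3}\|\varphi\|_6\lesssim\|\varphi\|_{(\ep)} .
\]
By \eqref{growth} and \eqref{coer}, the factor of $|\varphi|$ in \eqref{pair} is at most $C(H^{1/2}+H^{3/4})$. The integral is therefore at most $C\|H\|_1^{1/2}(\|\varphi\|_2+\ep^{d/4}\|\varphi\|_4)$. Similarly $\vr\lesssim1+H^{2/3}$, so the integral in \eqref{weight} is at most $C(\|\varphi\|_2^2+\ep^{2d/3}\|\varphi\|_6^2)$.
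\end{proof}

\subsection{Spectral truncation}

Let $N$ and $J$ be the $L^2$-orthogonal projections onto the span of the eigenfunctions of $-\Delta$ with eigenvalues at most $\ep^{-2}$. We use the Neumann condition for $N$ and the Dirichlet condition for $J$. On vector fields both act componentwise.

By elliptic regularity, $\|\varphi\|_{k,2}$ is equivalent to $\|(1-\Delta)^{k/2}\varphi\|_2$ on the domain of $(1-\Delta)^{k/2}$, for either boundary condition. Hence
\begin{equation}\label{proj}
\begin{aligned}
\|N\varphi\|_{1,2}+\ep^{-1}\|\varphi-N\varphi\|_{(\ep)}&\lesssim\|\varphi\|_{1,2}&&\text{for }\varphi\in W^{1,2},\\
\|J\varphi\|_{1,2}&\lesssim\|\varphi\|_{1,2}&&\text{for }\varphi\in W^{1,2}_0,\\
\|J\varphi\|_{2,2}+\ep^{-1}\|\varphi-J\varphi\|_{1,2}&\lesssim\|\varphi\|_{2,2}&&\text{for }\varphi\in W^{2,2}\cap W^{1,2}_0 .
\end{aligned}
\end{equation}
Moreover, for $\varphi$ in the range of $N$ or of $J$ and each fixed $k\ge0$,
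\begin{equation}\label{bern}
\|\varphi\|_{k+1,2}\lesssim\ep^{-1}\|\varphi\|_{k,2},\qquad
\|\varphi\|_{k,\infty}\lesssim\nu_\ep^{-1/2}\|\varphi\|_{k+1,2}.
\end{equation}
The second bound follows from the first one and from
\[
\|\varphi\|_\infty\lesssim\nu_\ep^{-1/2}\big(\|\varphi\|_{1,2}+\ep\|\varphi\|_{2,2}\big),\qquad\varphi\in W^{2,2}(\Omega).
\]
This is a form of the Agmon and Brezis--Gallou\"et inequalities. To prove it, extend $\varphi$ to $\mathbb R^d$ and apply the Cauchy--Schwarz inequality to its Fourier transform, noting that
\[
\int_{\mathbb R^d}\frac{\mathrm d\omega}{(1+|\omega|^2)(1+\ep^2|\omega|^2)}\lesssim\frac1{\nu_\ep}.
\]

\subsection{A right inverse of the divergence}

For $\varphi\in L^2(\Omega)$ with zero mean, let $\mathcal B\varphi=\mathbf w$ be the solution of the Stokes problem
\[
-\Delta\mathbf w+\nabla q=0,\qquad\diver\mathbf w=\varphi,\qquad\mathbf w|_{\partial\Omega}=0 .
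\]
Denote by $\|\cdot\|_*$ the norm of the dual of $W^{1,2}(\Omega)$. Then
\begin{equation}\label{stokes}
\|\mathcal B\varphi\|_{1,2}\lesssim\|\varphi\|_2,\qquad
\|\mathcal B\varphi\|_{2,2}\lesssim\|\varphi\|_{1,2},\qquad
\|\mathcal B\varphi\|_2\lesssim\|\varphi\|_* .
\end{equation}
The first two bounds are the classical Stokes estimates \cite[Chapter I, \S2]{Te}. For the third, solve $-\Delta\mathbf w'+\nabla q'=\mathbf w$, $\diver\mathbf w'=0$, $\mathbf w'|_{\partial\Omega}=0$, with $\|q'\|_{1,2}\lesssim\|\mathbf w\|_2$. Since $\iO\nabla\mathbf w:\nabla\mathbf w'\dx=0$, we get
\[
\|\mathbf w\|_2^2=-\iO q'\varphi\dx\lesssim\|\mathbf w\|_2\|\varphi\|_* .
\]

\section{The Navier--Stokes--Fourier system}\label{S5}

We now prove Theorem \ref{T1}. Fix a weak solution satisfying \eqref{small} with $c_0\le1/2$. The constants below do not depend on $c_0$.

\subsection{Choice of the test functions}

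We set $\tP=P+\xi$ and $\tth=\Theta+\zeta$, where $\xi(t)\in\mathbb R$ and $\zeta(t)\in\operatorname{Ran}N$ solve
\begin{equation}\label{ode}
\begin{gathered}
\xi'=\tilde b-\bar b,\qquad\pat\zeta=Nf,\qquad\xi(0)=0,\qquad\zeta(0)=0,\\
f=\tilde h-\bar h-\bU\cdot\nabla\zeta-(\bu-\bU)\cdot\nabla\tth .
\end{gathered}
\end{equation}
This is a finite system of ordinary differential equations. Its right-hand side is smooth in $(\xi,\zeta)$ and affine in $\bu\in L^2((0,T)\times\Omega)$. By Carath\'eodory's theorem it has a local solution of class $W^{1,2}$ in time. The solution can be continued as long as $(\tP,\tth)$ ranges in $\mathcal K$.

Since $\tilde g-\bar g$ has zero mean, we may define
\[
\tU=\bU+\bW,\qquad\bW=J\mathcal B(\tilde g-\bar g).
\]
Then $\tU$ and $\tth$ satisfy \eqref{bc}, and $\cE(0)=\cE_0$. From \eqref{lm2} and \eqref{ode} we obtain
\begin{equation}\label{mod}
\tP'=\tilde b,\qquad\pat\tth+\bu\cdot\nabla\tth=\tilde h-\cR_1,\qquad\diver\tU=\tilde g-\cR_2,
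\end{equation}
with the truncation errors
\[
\cR_1=(1-N)f,\qquad\cR_2=\diver\big((1-J)\mathcal B(\tilde g-\bar g)\big).
\]

Define nonnegative functions of time by
\[
y^2=\xi^2+\|\zeta\|_2^2+\|\Delta\zeta\|_2^2,\qquad z^2=y^2+\|\nabla\Delta\zeta\|_2^2,\qquad D^2=z^2+\|\nabla\bv\|_2^2,
\]
so that $\|\zeta\|_{2,2}\lesssim y$ and $\|\zeta\|_{3,2}\lesssim z$. Let $T_*\in(0,T]$ be the largest time such that
\begin{equation}\label{boot}
\Psi(\tau)+y^2(\tau)+\int_0^\tau z^2\dt\le\nu_\ep\quad\text{for all }\tau\in[0,T_*].
\end{equation}
We have $|\xi|+\|\zeta\|_\infty\lesssim y$ and $\nu_\ep\to0$. For small $\ep$, the bound \eqref{boot} therefore keeps $(\tP,\tth)$ in the interior of $\mathcal K$. So the solution of \eqref{ode} exists on $[0,T_*]$, and beyond $T_*$ if $T_*<T$.

From now on we work on $(0,T_*)$. By \eqref{rei}, Lemma \ref{L1} applies at almost every time. The function
\begin{equation}\label{Lambda}
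\Lambda=1+\nu_\ep^{-1/2}z\qquad\text{satisfies}\qquad\int_0^{T_*}\Lambda^2\dt\lesssim1 .
\end{equation}

\subsection{Estimates of the test functions}

\begin{Lemma}\label{L2}
For a.a.\ $t\in(0,T_*)$,
\begin{gather}
\|\tth\|_{1,\infty}+\|\tU\|_\infty\lesssim1,\qquad
\|\nabla\tU\|_\infty+\|\tilde Q\|_\infty+|\tilde b|+\|\tilde g\|_\infty+\|\tilde h\|_\infty\lesssim\Lambda,\label{e1}\\
\|\bW\|_{1,2}\lesssim y,\qquad\|\cR_1\|_{(\ep)}+\|\cR_2\|_2\lesssim\ep D,\label{e2}\\
\|\pat\bW\|_{(\ep)}\lesssim D.\label{e3}
\end{gather}
Moreover, for all $\tau\in[0,T_*]$,
\begin{equation}\label{e4}
y^2(\tau)+\int_0^\tau D^2\dt\lesssim\int_0^\tau\|\nabla\bv\|_2^2\dt .
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: multipliers.} By \eqref{bern} and $y^2\le\nu_\ep$,
\[
\|\zeta\|_{1,\infty}\lesssim1,\qquad\|\zeta\|_{2,\infty}\lesssim\min\{\Lambda,\ep^{-1}\}.
\]
For $\varphi\in W^{1,2}(\Omega)$, these bounds together with \eqref{proj} and \eqref{bern} give
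\[
\|\varphi\nabla^2\zeta\|_2\le\|N\varphi\|_\infty\|\nabla^2\zeta\|_2+\|\varphi-N\varphi\|_2\|\nabla^2\zeta\|_\infty\lesssim\|\varphi\|_{1,2}.
\]
Thus multiplication by $\nabla\tth$ is bounded on $W^{1,2}(\Omega)$, uniformly in $t$ and $\ep$. The same is true of multiplication by $\tilde\psi=\psi(\tP,\tth)$, for any smooth function $\psi$ on $\mathcal O$. By the chain rule,
\begin{equation}\label{psi}
\|\tilde\psi-\bar\psi\|_\infty+\|\tilde\psi-\bar\psi\|_{1,2}\lesssim y .
\end{equation}

\emph{Step 2: proof of \eqref{e1} and \eqref{e2}.} We have
\[
\tilde Q-\bar Q=\kappa(\tth)\Delta\zeta+\big(\kappa(\tth)-\kappa(\Theta)\big)\Delta\Theta+\kappa'(\tth)\nabla(\tth+\Theta)\cdot\nabla\zeta+\big(\kappa'(\tth)-\kappa'(\Theta)\big)|\nabla\Theta|^2 .
\]
By Step 1, $\|\tilde Q-\bar Q-\kappa(\tth)\Delta\zeta\|_{1,2}\lesssim y$. Put $M=\tilde\beta\tilde Q-\bar\beta\bar Q$. Then $\|M\|_2\lesssim y$ and $\|M\|_{1,2}\lesssim z$. The definitions \eqref{Qbgh} give
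\begin{equation}\label{bg}
\tilde b-\bar b=\frac{\iO\big(M-\bar b(\tilde\alpha-\bar\alpha)\big)\dx}{\iO\tilde\alpha\dx},\qquad
\tilde g-\bar g=M-\tilde\alpha(\tilde b-\bar b)-\bar b(\tilde\alpha-\bar\alpha).
\end{equation}
Hence $|\tilde b-\bar b|+\|\tilde g-\bar g\|_2\lesssim y$ and $\|\tilde g-\bar g\|_{1,2}\lesssim z$. From \eqref{proj} and \eqref{stokes} we deduce
\[
\|\bW\|_{1,2}\lesssim y,\qquad\|\bW\|_{2,2}\lesssim z,\qquad\|\cR_2\|_2\lesssim\ep z .
\]
By \eqref{bern}, $\|\bW\|_\infty\lesssim1$ and $\|\nabla\bW\|_\infty\lesssim\Lambda$. Together with Step 1, this proves \eqref{e1}.

Since $\bu-\bU=\bv+\bW$, Step 1 and the bounds on $\tilde Q-\bar Q$ and $\tilde b-\bar b$ yield
\begin{equation}\label{f}
f=\frac{\kappa(\tth)\tilde V}{\tilde c_p}\,\Delta\zeta+f_1,\qquad\|f_1\|_{1,2}\lesssim y+\|\nabla\bv\|_2 .
\end{equation}
In particular $\|f\|_{1,2}\lesssim D$. Then \eqref{proj} gives $\|\cR_1\|_{(\ep)}\lesssim\ep D$, which completes \eqref{e2}. It also gives $\|\pat\zeta\|_{1,2}\lesssim D$.

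\emph{Step 3: proof of \eqref{e3}.} For smooth $\psi$,
\[
\pat(\tilde\psi-\bar\psi)=\tilde\psi_\theta\,\pat\zeta+\tilde\psi_p\,\xi'+(\tilde\psi_\theta-\bar\psi_\theta)\pat\Theta+(\tilde\psi_p-\bar\psi_p)P',
\]
and therefore
\begin{equation}\label{psit}
\|\pat(\tilde\psi-\bar\psi)\|_{1,2}\lesssim D .
\end{equation}
Let $K$ be a primitive of $\kappa$. Then $\tilde Q-\bar Q=\Delta(K(\tth)-K(\Theta))$, and $K(\tth)-K(\Theta)$ has zero normal derivative at all times. Integrating by parts and using \eqref{psit}, we get $\|\pat(\tilde Q-\bar Q)\|_*\lesssim D$. The insulation of the boundary is essential at this point.

Next,
\[
\pat M=\tilde\beta\,\pat(\tilde Q-\bar Q)+\tilde Q\,\pat(\tilde\beta-\bar\beta)+(\tilde\beta-\bar\beta)\pat\bar Q+(\tilde Q-\bar Q)\pat\bar\beta .
\]
The first term is $O(D)$ in the norm $\|\cdot\|_*$, because $\tilde\beta$ is a multiplier of $W^{1,2}$. The second is $O(D)$ in $L^{4/3}\subset(W^{1,2})^*$, by \eqref{psit} and $\|\tilde Q\|_2\lesssim1$. The last two are $O(y)$ in $L^2$. Thus $\|\pat M\|_*\lesssim D$.

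We now differentiate \eqref{bg}. Since $\|\pat\tilde\alpha\|_2\lesssim1+D$ and $y(1+D)\lesssim D$, we obtain first $|(\tilde b-\bar b)'|\lesssim D$ and then $\|\pat(\tilde g-\bar g)\|_*\lesssim D$. The last bound in \eqref{stokes} gives $\|\pat\bW\|_2\lesssim D$. As $\pat\bW\in\operatorname{Ran}J$, estimate \eqref{e3} follows from \eqref{bern}.

\emph{Step 4: proof of \eqref{e4}.} The functions $\Delta\zeta$ and $\Delta^2\zeta$ belong to $\operatorname{Ran}N$. The coefficient of $\Delta\zeta$ in \eqref{f} is uniformly positive and uniformly Lipschitz in $x$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\Delta\zeta\|_2^2=\iO f\,\Delta^2\zeta\dx=-\iO\nabla f\cdot\nabla\Delta\zeta\dx\le-c\|\nabla\Delta\zeta\|_2^2+C\big(y^2+\|\nabla\bv\|_2^2\big).
\]
In addition, $|\xi'|+\|\pat\zeta\|_2\lesssim y+\|\nabla\bv\|_2$. Thus $(y^2)'+cz^2\lesssim y^2+\|\nabla\bv\|_2^2$. Since $y(0)=0$, Gronwall's lemma gives \eqref{e4}.
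\end{proof}

\subsection{Convergence in the relative energy inequality}

We insert \eqref{mod} into \eqref{Psi}, add and subtract $\bS(\tth,\nabla\tU):\nabla\bv$, and use
\[
-\iO\kappa(\tth)\nabla\tth\cdot\nabla L\dx=\iO L\tilde Q\dx .
\]
The result is $\Psi(\tau)=\cE_0+\int_0^\tau(\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}+\mathrm V)\dt$, where
\begin{align*}
\mathrm I&=-\iO\Big(\frac\tth\theta\bS(\theta,\nabla\bu):\nabla\bu-\bS(\theta,\nabla\bu):\nabla\tU-\bS(\tth,\nabla\tU):\nabla\bv\Big)\dx,\\
\mathrm{II}&=-\frac1{\ep^2}\iO\Big(\tth\kappa(\theta)|\nabla L|^2+\big(\kappa(\theta)-\kappa(\tth)\big)\nabla\tth\cdot\nabla L\Big)\dx,\\
\mathrm{III}&=\frac1{\ep^2}\iO\Big(L\tilde Q-\vr(s-\tilde s)\tilde h+(1-\vr\tilde V)\tilde b-(p-\tP)\tilde g\Big)\dx,\\
\mathrm{IV}&=\frac1{\ep^2}\iO\Big(\vr(s-\tilde s)\cR_1+(p-\tP)\cR_2\Big)\dx,\\
\mathrm V&=\iO\Big(\vr\bv\cdot(\nabla F-\pat\tU-\bu\cdot\nabla\tU)-\bS(\tth,\nabla\tU):\nabla\bv\Big)\dx .
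\end{align*}
The integral \eqref{bad} no longer appears. We estimate the five terms in turn.

\medskip
\emph{The viscous term.} Let $\bX=\nabla\bv$ and $\bY=\nabla\tU$. Let $A_\theta(\bX,\bY)=\bS(\theta,\bX):\bY$, which is a symmetric nonnegative bilinear form. The integrand of $-\mathrm I$ is
\[
i=\frac\tth\theta A_\theta(\bX+\bY,\bX+\bY)-A_\theta(\bX+\bY,\bY)-A_{\tth}(\bX,\bY).
\]
We claim that
\begin{equation}\label{visc}
i\ge c|\mathbb D\bX|^2-CH^{1/2}\big(|\bX||\bY|+|\bY|^2\big).
\end{equation}
On the essential set we expand
\[
i=\frac\tth\theta A_\theta(\bX,\bX)+\Big(\Big(\frac{2\tth}\theta-1\Big)A_\theta-A_{\tth}\Big)(\bX,\bY)+\Big(\frac\tth\theta-1\Big)A_\theta(\bY,\bY).
\]
The last two forms are $O(|\theta-\tth|)$, so \eqref{visc} follows from \eqref{coer}. On the residual set the Cauchy--Schwarz inequality gives
\[
i\ge\frac\tth{2\theta}A_\theta(\bX+\bY,\bX+\bY)-\frac\theta{2\tth}A_\theta(\bY,\bY)-C|\bX||\bY| .
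\]
There \eqref{visc} follows from \eqref{transport} and $1+\theta^2\lesssim H^{1/2}$.

As $\bv$ vanishes on the boundary, integration by parts gives $\|\mathbb D\nabla\bv\|_2^2\ge2\|\nabla\bv\|_2^2$. By \eqref{e1} we conclude that
\begin{equation}\label{I}
\mathrm I\le-c\|\nabla\bv\|_2^2+C\ep\,\cE^{1/2}(\Lambda D+\Lambda^2).
\end{equation}

\emph{Heat conduction.} By \eqref{transport} and \eqref{coer}, $(\kappa(\theta)-\kappa(\tth))^2\lesssim\kappa(\theta)H$. Young's inequality and \eqref{e1} give
\begin{equation}\label{II}
\mathrm{II}\le-c\,\Gamma^2+C\cE,\qquad\Gamma=\frac1\ep\big\|\sqrt{\kappa(\theta)}\,\nabla L\big\|_2 .
\end{equation}

\emph{The singular term.} Fix $(t,x)$ and regard the integrand of $\mathrm{III}$ as a smooth function of $(\vr,\theta)\in\mathcal U$. It vanishes at $(\tilde\vr,\tth)$. By \eqref{gibbs}, its differential at that point, written in the coordinates $(p,\theta)$, is
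\[
\Big(\tilde Q-\tilde\vr\big(\tilde c_p\tilde h-\tth\tilde V_\theta\tilde b\big)\Big)\frac{\mathrm d\theta}\tth+\Big(\tilde\vr\big(\tilde V_\theta\tilde h+\tilde V_p\tilde b\big)-\tilde g\Big)\mathrm dp .
\]
This is zero by \eqref{alg}. By Taylor's formula, \eqref{coer} and \eqref{e1}, the integrand is at most $C\Lambda H$ on the essential set.

Let $C_1$ be a bound for $|L|$ on the essential set and put $L_-=\max\{-L-C_1,0\}$. Then $|L|\lesssim1+\theta+L_-$, so on the residual set the integrand is at most $C\Lambda(H+L_-)$. The function $L_-$ vanishes outside the residual set. That set has measure at most $C\ep^2\cE$, which is less than $|\Omega|/2$ for small $\ep$. The Poincar\'e inequality therefore gives
\[
\|L_-\|_1\lesssim\ep\,\cE^{1/2}\|L_-\|_2\lesssim\ep\,\cE^{1/2}\|\nabla L\|_2\lesssim\ep^2\cE^{1/2}\,\Gamma .
\]
Consequently,
\begin{equation}\label{III}
\mathrm{III}\lesssim\Lambda\cE+\Lambda\cE^{1/2}\,\Gamma .
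\end{equation}

\emph{The truncation errors.} For the term with $\cR_1$ we use \eqref{pair} and \eqref{e2}. For the term with $\cR_2$ we use $|p-\tP|\lesssim H^{1/2}+H$, together with $\|\cR_2\|_2\lesssim\ep D$ and $\|\cR_2\|_\infty=\|\tilde g-\diver\tU\|_\infty\lesssim\Lambda$. This gives
\begin{equation}\label{IV}
\mathrm{IV}\lesssim\cE^{1/2}D+\Lambda\cE .
\end{equation}

\emph{The momentum term.} The momentum equation in \eqref{lm} shows that
\begin{align*}
\mathrm V={}&\iO\bv\cdot\nabla\Pi\dx+\iO(\vr-r)\bv\cdot(\nabla F-\pat\bU-\bU\cdot\nabla\bU)\dx\\
&+\iO\big(\bS(\Theta,\nabla\bU)-\bS(\tth,\nabla\tU)\big):\nabla\bv\dx-\iO\vr\bv\cdot(\bv\cdot\nabla\tU)\dx\\
&-\iO\vr\bv\cdot\big(\pat\bW+\tU\cdot\nabla\bW+\bW\cdot\nabla\bU\big)\dx .
\end{align*}
The second integral is at most $C(\ep\cE^{1/2}+y)D$, by \eqref{pair} and $\|\tilde\vr-r\|_\infty\lesssim y$. The third is at most $CyD$ and the fourth at most $C\Lambda\cE$. By \eqref{weight}, \eqref{bern} and Lemma \ref{L2}, the fifth is at most
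\[
C\cE^{1/2}\big(\|\pat\bW\|_{(\ep)}+\|\nabla\bW\|_{(\ep)}+\|\bW\|_{(\ep)}\big)\lesssim\cE^{1/2}D .
\]
Hence
\begin{equation}\label{V}
\mathrm V\le\iO\bv\cdot\nabla\Pi\dx+C\Lambda\cE+C(\cE^{1/2}+y)D .
\end{equation}

\emph{The pressure term.} Since $\bv$ is not solenoidal, the integral containing $\Pi$ has to be estimated through the continuity equation. By \eqref{mod} and \eqref{alg},
\[
(\pat+\bu\cdot\nabla)\tilde V=\tilde V\tilde g-\tilde V_\theta\cR_1,\qquad
\iO(\bu\cdot\nabla\Pi+\Pi\tilde g)\dx=\iO(\bv\cdot\nabla\Pi+\Pi\cR_2)\dx .
\]
We take $\varphi=\Pi\tilde V$ in \eqref{w1} and write $n=\vr\tilde V-1=\tilde V(\vr-\tilde\vr)$. This yields
\begin{multline*}
\iQ\bv\cdot\nabla\Pi\dx\dt=\Big[\iO n\Pi\dx\Big]_0^\tau-\iQ n\,(\pat\Pi+\bu\cdot\nabla\Pi+\Pi\tilde g)\dx\dt\\
+\iQ\Pi\big(\vr\tilde V_\theta\cR_1-\cR_2\big)\dx\dt .
\end{multline*}
We estimate the terms with $n$ by \eqref{pair}, noting that $|\bu|\lesssim1+|\bv|$. By \eqref{weight} and the Cauchy--Schwarz inequality, $\|\vr\cR_1\|_1\lesssim\|\cR_1\|_{(\ep)}$. Thus, for a.a.\ $\tau$,
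\begin{equation}\label{Pi}
\iQ\bv\cdot\nabla\Pi\dx\dt\lesssim\ep\big(\cE_0^{1/2}+\cE(\tau)^{1/2}\big)+\ep\int_0^\tau\big(\Lambda\cE^{1/2}+D\big)\dt .
\end{equation}

\emph{Conclusion.} We add \eqref{I}--\eqref{Pi} and absorb the factor $\Gamma$ in \eqref{III} by Young's inequality. For a.a.\ $\tau\in(0,T_*)$ we get
\begin{multline*}
\Psi(\tau)+c\int_0^\tau\big(\|\nabla\bv\|_2^2+\Gamma^2\big)\dt\le\cE_0+C\ep\big(\cE_0^{1/2}+\cE(\tau)^{1/2}\big)\\
+C\int_0^\tau\Big(\Lambda^2(\cE+\ep^2)+\Lambda(\cE^{1/2}+y+\ep)D\Big)\dt .
\end{multline*}
By \eqref{e4}, the left-hand side controls
\[
\Phi(\tau)=\Psi(\tau)+y^2(\tau)+\int_0^\tau(D^2+\Gamma^2)\dt .
\]
Using $\cE\le\Psi$, Young's inequality and \eqref{Lambda}, we arrive at
\[
\Phi(\tau)\lesssim\cE_0+\ep^2+\int_0^\tau\Lambda^2\Phi\dt .
\]
By continuity this holds for all $\tau\in[0,T_*]$. Gronwall's lemma and \eqref{Lambda} give
\begin{equation}\label{final}
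\Phi(\tau)\le C_2(\cE_0+\ep^2)\quad\text{on }[0,T_*],
\end{equation}
where $C_2$ does not depend on $\ep$, $c_0$, $T_*$ or the weak solution.

Choose $c_0$ and $\ep_0$ so that $C_2(c_0\nu_\ep+\ep^2)\le\nu_\ep/2$ for $\ep\le\ep_0$. Then the left-hand side of \eqref{boot} is at most $\nu_\ep/2$ on $[0,T_*]$. It is continuous in $\tau$, so the maximality of $T_*$ forces $T_*=T$.

It remains to pass from the test functions to the target solution. By \eqref{coer}, \eqref{psi}, \eqref{weight} and \eqref{e2},
\[
\iO\vr|\bu-\bU|^2\dx+\|\vr-r\|_{5/3}^2+\|\theta-\Theta\|_2^2+\frac1{\ep^2}\|p-\tP\|_1^2\lesssim\cE+y^2 .
\]
Since $\tP$ does not depend on $x$, it may be replaced here by the mean of $p$. Finally, we have $\nabla(\theta-\tth)=\theta\nabla L+(\theta/\tth-1)\nabla\tth$ and $\theta^2\lesssim\kappa(\theta)$, so
\[
\|\bu-\bU\|_{1,2}^2+\|\theta-\Theta\|_{1,2}^2\lesssim D^2+\ep^2(\Gamma^2+\cE).
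\]
Estimate \eqref{main} now follows from \eqref{final}, and Theorem \ref{T1} is proved. \qed

\section{The complete Euler system}\label{S6}

Without dissipation there is no control of $\nabla\bu$, and the construction of Section \ref{S5} is not available. Instead, \eqref{harten} allows us to give different weights to the pressure and to the entropy. The variable $Z=p^{1/\gamma}$ used below is the density times the potential temperature. It is the basic unknown of the models in \cite{AG,FKNZ}, where its conservation is imposed as an equation.

Put $r=1+\delta R$, which is uniformly positive for small $\ep$, and $\mathrm D_t=\pat+\bU\cdot\nabla$. Adding constants to $\pi$ and $F$, we may assume that both are nonnegative. Set
\[
\Pi=\pi+\frac F\delta,\qquad\phi=\frac1{\delta^2}+\Pi .
\]
Then \eqref{eb} gives $\mathrm D_tr=0$ and
\begin{equation}\label{target}
\frac{\nabla F}\delta-\mathrm D_t\bU=\frac{\nabla\Pi}r-(\delta-\delta_0)\frac Rr\,\mathrm D_t\bU .
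\end{equation}
Moreover,
\begin{equation}\label{phi}
\delta^{-2}\le\phi\lesssim\delta^{-2},\qquad\Pi+|\mathrm D_t\Pi|+|\nabla(\phi/r)|\lesssim\delta^{-1}.
\end{equation}

The initial entropy is bounded below by some $s_0$ independent of $\ep$. As in \cite{BF,BM}, the choice $\chi(s)=\min\{s-s_0,0\}$, $\psi=1$ in \eqref{m3} shows that $s\ge s_0$ almost surely on $\{\vr>0\}$. Hence $\vr s^2\lesssim\vr+Z\lesssim1+\vr+p$ and $|s\bmo|\le\vr s^2+|\bmo|^2/\vr$. Taking $\chi(s)=\min\{s,k\}$ and letting $k\to\infty$, we see by dominated convergence that \eqref{m3} holds with $\chi(s)=s$.

We write $\bv=\bmo/\vr-\bU$ and $\ell=\log(rZ/\vr)=s/c_p+\log r$, and we define
\[
A=c_vp-c_pZ+1,\qquad X=\frac\vr r(1+\ell),\qquad B=Z-X .
\]
On $\{\vr=0\}$ we have $\bmo=0$ almost surely, and there we set $X$, $\vr\ell$, $\vr\bv$ and similar products equal to zero. Note that $A=c_v(Z^\gamma-1-\gamma(Z-1))$, and that $B=\frac\vr r(\exp\ell-1-\ell)$ if $\vr>0$. Thus $A,B\ge0$. Since $\ell$ is bounded below,
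\begin{equation}\label{AB}
|Z-1|+|p-1|\lesssim A^{1/2}+A,\qquad\vr\ell^2\lesssim B,\qquad|\vr-rZ|\lesssim B+(\vr B)^{1/2}.
\end{equation}

Our relative energy and its corrected version are
\[
\cE=\iO\Big\langle\frac12\vr|\bv|^2+\frac A{\ep^2}+\frac B{\delta^2}\Big\rangle\dx,\qquad
\mathcal F=\iO\Big\langle\frac12\vr|\bv|^2+\frac A{\ep^2}+\phi B-\Pi(Z-1)\Big\rangle\dx .
\]
By \eqref{AB} and $\ep\le\delta$,
\begin{equation}\label{Z}
\frac1\delta\iO\langle|Z-1|\rangle\dx\lesssim\frac\ep\delta\,\cE^{1/2}+\ep\,\cE .
\end{equation}
The assumptions on the data give $\cE(0)\lesssim\mathcal I_0$. Hence, for small $\ep$, \eqref{phi} and \eqref{Z} imply
\begin{equation}\label{equiv}
\cE\le2\mathcal F+C(\ep/\delta)^2,\qquad\mathcal F(0)\lesssim\mathcal I_0+(\ep/\delta)^2 .
\end{equation}

To compute the evolution of $\mathcal F$, we rewrite it as
\begin{equation}\label{F}
\mathcal F=\iO\Big\langle\frac12\vr|\bv|^2+\frac{c_vp+1}{\ep^2}-\Big(\frac{c_p}{\ep^2}-\frac1{\delta^2}\Big)Z-\phi X+\Pi\Big\rangle\dx .
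\end{equation}
The constant $c_p\ep^{-2}-\delta^{-2}$ is positive, so by \eqref{harten} the term with $Z$ does not exceed its initial value.

We combine \eqref{m4} with \eqref{m2} for $\bphi=\bU$ and \eqref{m1} for $\varphi=\frac12|\bU|^2$. Using \eqref{m5}, \eqref{target} and the conservation of mass, we get
\[
\Big[\iO\Big\langle\frac12\vr|\bv|^2+\frac{c_vp}{\ep^2}\Big\rangle\dx\Big]_0^\tau+\mathcal D(\tau)\le\iQ\Big\langle\frac\vr r\bv\Big\rangle\cdot\nabla\Pi\dx\dt+C\int_0^\tau\big(\cE+\mathcal D+(\delta-\delta_0)^2\big)\dt .
\]
Next we add \eqref{m3}, with $\chi(s)=s$ and $\psi=\phi/(c_pr)$, to \eqref{m1} with $\varphi=\phi(1+\log r)/r$. Since $\mathrm D_tr=0$ and $\nabla\frac{1+\log r}r=\log r\,\nabla\frac1r$, we obtain
\[
\Big[\iO\langle X\rangle\phi\dx\Big]_0^\tau\ge\iQ\Big\langle X(\mathrm D_t\Pi+\bv\cdot\nabla\Pi)+\phi\,\vr\ell\,\bv\cdot\nabla\frac1r\Big\rangle\dx\dt .
\]
Finally, $[\iO\Pi\dx]_0^\tau=\iQ\mathrm D_t\Pi\dx\dt$, because $\bU$ is solenoidal and tangent to the boundary.

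We insert these three relations into \eqref{F} and use $\vr/r-X=-\vr\ell/r$ and $1-X=1-Z+B$. This gives
\[
[\mathcal F]_0^\tau+\mathcal D(\tau)\le\iQ\Big\langle(1-Z+B)\,\mathrm D_t\Pi-\vr\ell\,\bv\cdot\nabla\frac\phi r\Big\rangle\dx\dt+C\int_0^\tau\big(\cE+\mathcal D+(\delta-\delta_0)^2\big)\dt .
\]
By \eqref{phi} and \eqref{AB}, $|\vr\ell\,\bv\cdot\nabla(\phi/r)|\lesssim\vr|\bv|^2+\delta^{-2}B$. The term with $\mathrm D_t\Pi$ is controlled by \eqref{phi} and \eqref{Z}. In view of \eqref{equiv}, we arrive at
\[
\cE(\tau)+\mathcal D(\tau)\lesssim\mathcal I_0+\Big(\frac\ep\delta\Big)^2+(\delta-\delta_0)^2+\int_0^\tau(\cE+\mathcal D)\dt\quad\text{for a.a. }\tau\in(0,T).
\]
Gronwall's lemma bounds $\cE+\mathcal D$ by the right-hand side of the estimate in Theorem \ref{T2}. In particular $\cE\le1$ for small $\ep$, and \eqref{AB} then gives
\[
\iO\langle|p-1|\rangle\dx\lesssim\ep\,\cE^{1/2},\qquad\iO\langle|\vr-r|\rangle\dx\lesssim\delta\,\cE^{1/2}.
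\]
This proves Theorem \ref{T2}. \qed

\end{document}
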